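\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\times}
\newcommand{\U}{\mathsf{U}}
\newcommand{\vxi}{\vec\xi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf A Short Derivation of the Generalised Magnetic\\[3pt]
Polarizability Tensor Expansion}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We give a short proof of the complete asymptotic expansion, due to Ledger and
Lionheart, of the magnetic field perturbation caused by a small conducting
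permeable object in the eddy current regime. The perturbation is exactly a
bounded bilinear form of two fields, the applied field and that of a dipole at
the observation point, and the expansion is Taylor's formula in each argument.
The proof needs no correctors and no reduction of tensor rank. It covers
Lipschitz objects of any topology and is uniform in conductivity and frequency.
It also shows that one numerical factor in the published theorem has to be
corrected: $2(m+1)!$ should read $m!\,(m+2)$. An off-centre sphere shows that
the uncorrected formula fails beyond the leading order.

\medskip\noindent{\em MSC: 35R30, 35B30, 35C20}

\medskip\noindent{\bf Keywords:} Polarizability Tensors; Asymptotic Expansion;
Eddy Currents; Reciprocity; Metal Detection

\section{Introduction}

A metal detector applies a low frequency magnetic field $\vec H_0$ and records
the perturbation $\vec H_\alpha-\vec H_0$ produced by a hidden conductor. When
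the size $\alpha$ of the conductor is small, its contribution can be separated
from that of the coils and stored in a few tensors, which then serve to identify
it.

Ammari, Chen, Chen, Garnier and Volkov~\cite{ACCGV} obtained the leading term of
$\vec H_\alpha-\vec H_0$ as $\alpha\to0$, and Ledger and Lionheart~\cite{LL15}
expressed it through a rank 2 tensor. In~\cite[Theorem 4.1]{LL18} the latter
authors gave an expansion to all orders in terms of generalised magnetic
polarizability tensors (GMPTs). Their proof estimates higher order correctors,
inserts them in a Stratton--Chu formula, splits the result into eight integrals
and finally lowers the rank of the resulting tensors twice. The multi-index
version in~\cite{LL23} follows the same steps.

In this work we treat the source and the receiver alike. We show that
\begin{equation}\label{eq:idea}
(\vec H_\alpha-\vec H_0)(\vec x)_i=\alpha^3\langle\vec h,\vec g\rangle ,
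\qquad
|\langle\vec h,\vec g\rangle|\le C\sup|\vec h|\,\sup|\vec g| ,
\end{equation}
where $\vec h$ is the applied field near the object, $\vec g$ is the field there
of a dipole at $\vec x$, and $\langle\cdot,\cdot\rangle$ is bilinear. Expanding
$\vec h$ and $\vec g$ gives the theorem, and the GMPTs appear directly in their
final rank. A single energy inequality provides both the bound
in~\eqref{eq:idea} and the freedom to change gauge.

The theorem of~\cite{LL18} cannot be proved exactly as printed, because one of
its numerical factors is wrong in the higher order terms. We prove it with that
factor corrected, and we give a counterexample to the printed version. The
hypotheses are no stronger, and the remainder estimate no weaker, than
in~\cite{LL18}.

The ingredients are known. The weak formulation is that of~\cite{ACCGV}.
Reciprocity formulae for a probe signal are standard in eddy current
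testing~\cite{AM}, and reciprocity is combined with a Taylor expansion in the
appendix of~\cite{LL16}. The closest recent work is that of Williams, Jayalath,
Fookes and Pandey~\cite{WJFP}, who obtain a T-matrix from reciprocity integrals
against spherical modes and relate its higher blocks to the generalised tensors.
In the scalar case, Ammari and Kang~\cite{AK} treat polarization tensors as
bilinear forms on harmonic polynomials. Our vector potentials are in the
Poincar\'e gauge~\cite{Jackson}, which for polynomials is the uncurling formula
of~\cite{LL18}, and the corrected factor is the classical weight of a magnetic
multipole moment~\cite{RdL}. No result of~\cite{LL18} is used in the proof.

Section~\ref{s:config} fixes the setting and Section~\ref{s:known} recalls the
published expansion. The main result is stated in Section~\ref{s:main} and
proved in Sections~\ref{s:derive} and~\ref{s:tensor}. Section~\ref{s:counter},
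which is not needed for the proof, contains two counterexamples.

\section{Problem configuration}\label{s:config}

Let $B\subset\R^3$ be a bounded Lipschitz domain containing the origin, with
boundary $\Gamma$, outward normal $\vec n$ and first Betti number $\beta_1(B)$.
The object is $B_\alpha=\vec z+\alpha B$. The permeability $\mu_\alpha$ and
conductivity $\sigma_\alpha$ take constant values $\mu_*,\sigma_*>0$ in
$B_\alpha$ and the values $\mu_0,0$ outside. For an angular frequency $\omega>0$
put
\[
\nu:=\omega\mu_0\sigma_*\alpha^2,\qquad \mu_r:=\mu_*/\mu_0,\qquad
\kappa:=1-\mu_r^{-1},
\]
and let $\tilde\mu_r$ equal $\mu_r$ in $B$ and $1$ outside.

\begin{definition}
A field $\vec v$ has \emph{finite energy} if $\vec v/(1+|\vxi|)$ and
$\curl\vec v$ are square integrable on $\R^3$. We write $\|\cdot\|$ for the norm
of $L^2(\R^3)$. Dot products carry no complex conjugation.
\end{definition}

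A compactly supported, divergence free current $\vec J_0\in L^2(\R^3)^3$
produces fields that satisfy
\begin{equation}\label{eq:eddy}
\curl\vec E_\alpha=\im\omega\mu_\alpha\vec H_\alpha,\qquad
\curl\vec H_\alpha=\sigma_\alpha\vec E_\alpha+\vec J_0\qquad\text{in }\R^3
\end{equation}
in the sense of distributions, with $\vec E_\alpha$ of finite
energy~\cite{ABN,ACCGV}. The fields without the object are $\vec E_0,\vec H_0$,
where $\nabla\cdot\vec E_0=0$. The gauge chosen for $\vec E_\alpha$ outside the
object will play no part.

Fix an open ball $D\supset\overline B$ of radius $\rho$ about the origin and put
$D_\alpha:=\vec z+\alpha D$. That the source and the observation point $\vec x$
are away from the object means, for a fixed $\delta>0$, that
\[
\operatorname{dist}(\vec z,\operatorname{supp}\vec J_0)\ge\delta,\qquad
|\vec x-\vec z|\ge\delta,\qquad 0<\alpha\le\delta/(2\rho).
\]
Within distance $\delta$ of $\vec z$, the fields $\vec E_0$ and $\vec H_0$ are
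harmonic, hence analytic, and $\vec H_0$ is divergence free and curl free.

\begin{definition}
Let $G(\vec x,\vec z):=1/(4\pi|\vec x-\vec z|)$. For tuples
$J=[j,j_1,\dots,j_p]$ and $K=[k,k_1,\dots,k_m]$ with entries in $\{1,2,3\}$,
set $\Pi_J:=\xi_{j_1}\cdots\xi_{j_p}$, $\Pi_K:=\xi_{k_1}\cdots\xi_{k_m}$ and
\[
(\vec D^p\vec H_0)_J:=\partial_{j_1}\cdots\partial_{j_p}(\vec H_0)_j(\vec z),
\qquad
(\vec D^{2+m}G)_{[i,K]}:=\partial_{x_i}\partial_{x_k}\partial_{x_{k_1}}\cdots
\partial_{x_{k_m}}G(\vec x,\vec z).
\]
Repeated indices and tuples are summed. The tuples $J$ and $K$ are called
$J(p+1)$ and $K(m+1)$ in~\cite{LL18}.
\end{definition}

\section{The published expansion}\label{s:known}

As in~\cite{LL18}, let $\vec\theta_J$ be a finite energy solution of the
transmission problem
\begin{equation}\label{eq:theta}
\begin{aligned}
\curl\mu_r^{-1}\curl\vec\theta_J-\im\nu\vec\theta_J
 &=\im\nu\,\Pi_J\,\vec e_j\times\vxi &&\text{in }B,\\
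\nabla\cdot\vec\theta_J=0,\qquad \curl\curl\vec\theta_J&=\vec0
 &&\text{in }\R^3\setminus\overline B,\\
[\vec n\times\vec\theta_J]_\Gamma=\vec0,\qquad
[\vec n\times\tilde\mu_r^{-1}\curl\vec\theta_J]_\Gamma
 &=-(p+2)\kappa\,\Pi_J\,\vec n\times\vec e_j &&\text{on }\Gamma,
\end{aligned}
\end{equation}
normalised by $\int_\Gamma\vec n\cdot\vec\theta_J|_+=0$ and
$\vec\theta_J=O(|\vxi|^{-1})$ at infinity. Here $[\cdot]_\Gamma$ is the outer
trace minus the inner one. Given weights $c_m$, define
$\mathfrak M_{KJ}:=-\mathfrak C_{KJ}+\mathfrak N_{KJ}$, where
\begin{align}
\mathfrak C_{KJ}&:=-\frac{\im\nu\,\alpha^{3+m+p}(-1)^m}{c_m\,p!\,(p+2)}\,
 \vec e_k\cdot\int_B\Pi_K\,\vxi\times
 \bigl(\vec\theta_J+\Pi_J\,\vec e_j\times\vxi\bigr)\dif\vxi,\label{eq:C}\\
\mathfrak N_{KJ}&:=\frac{\kappa\,\alpha^{3+m+p}(-1)^m}{m!\,p!}\,
 \vec e_k\cdot\int_B\Pi_K
 \Bigl(\frac{\curl\vec\theta_J}{p+2}+\Pi_J\,\vec e_j\Bigr)\dif\vxi.\label{eq:N}
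\end{align}
For $M\ge1$, define the remainder $\vec R$ by
\begin{equation}\label{eq:main}
(\vec H_\alpha-\vec H_0)(\vec x)_i=\sum_{m=0}^{M-1}\sum_{p=0}^{M-1-m}
(\vec D^{2+m}G)_{[i,K]}\,\mathfrak M_{KJ}\,(\vec D^p\vec H_0)_J
+\vec R(\vec x)_i .
\end{equation}
Theorem 4.1 of~\cite{LL18}, restated in~\cite{LL23}, takes $c_m=2(m+1)!$. It
asserts that, for smooth $B$ and $\nu=O(1)$,
\[
|\vec R(\vec x)|\le C\alpha^{3+M}\|\vec H_0\|_{W^{M+1,\infty}(B_\alpha)}
\]
with $C$ independent of $\alpha$.

\section{Complete asymptotic expansion}\label{s:main}

\begin{theorem}\label{t:main}
Let $M\ge1$ and $c_m=m!\,(m+2)$. Then $\mathfrak M_{KJ}$ are the coefficients of
a tensor of rank $2+m+p$, and the remainder in~\eqref{eq:main} satisfies
\begin{equation}\label{eq:RD}
|\vec R(\vec x)|\le C\alpha^{3+M}\|\vec H_0\|_{W^{M,\infty}(D_\alpha)},
\end{equation}
where $C$ depends only on $M,B,D,\delta$ and an upper bound for $\mu_r$.
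Moreover,
\begin{equation}\label{eq:RB}
|\vec R(\vec x)|\le C\alpha^{3+M}\|\vec H_0\|_{W^{M,\infty}(B_\alpha)} .
\end{equation}
In~\eqref{eq:RB}, $C$ has the same dependence if $\beta_1(B)=0$, and otherwise
may depend on the function $\vec H_0(\vec z+\cdot)$ as well. It never depends on
$\alpha$, $\nu$ or $\vec x$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:taylor} gives an expansion with remainder~\eqref{eq:RD}, and
Lemma~\ref{l:identify} shows that its terms are those of~\eqref{eq:main}.
Lemma~\ref{l:norm} gives~\eqref{eq:RB}, and Lemma~\ref{l:tensor} gives the tensor
property.
\end{proof}

\begin{remark}
The two choices of $c_m$ agree only for $m=0$, so the leading order result
of~\cite{LL15} is unchanged. For $m\ge1$ the published $\mathfrak C_{KJ}$ must be
multiplied by $2(m+1)/(m+2)$, which makes the weights in~\eqref{eq:C} symmetric
in $m$ and $p$. Proposition~\ref{p:sphere} shows that this correction is
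necessary. Proposition~\ref{p:torus} shows that, for an object with a handle,
the constant in~\eqref{eq:RB} cannot in general be independent of the source.
\end{remark}

\section{Derivation of the asymptotic formula}\label{s:derive}

\subsection{Removing the source}

Let $V$ be the closure of the set of pairs $(\curl\vec v,\vec v|_B)$,
$\vec v\in C_c^\infty(\R^3;\mathbb C^3)$, in the Hilbert space
$L^2(\R^3)^3\times L^2(B)^3$. We denote its elements simply by $\vec v$. Every
finite energy field defines an element of $V$. To see this, cut it off at radius
$L$ and mollify; the extra term in the curl is bounded by $C|\vec v|/|\vxi|$ on
$L<|\vxi|<2L$, and so tends to zero in $L^2$ as $L\to\infty$. Put
\[
b(\vec w,\vec v):=\int_B\bigl(\im\nu\,\vec w\cdot\vec v
+\kappa\,\curl\vec w\cdot\curl\vec v\bigr)\dif\vxi .
\]
For $\vec a,\vec u\in V$, the distributional equation
\begin{equation}\label{eq:strong}
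\curl\bigl(\curl\vec u-\kappa1_B\curl(\vec a+\vec u)\bigr)
=\im\nu1_B(\vec a+\vec u)
\end{equation}
is equivalent, by density, to
\begin{equation}\label{eq:weak}
\int_{\R^3}\curl\vec u\cdot\curl\vec v\dif\vxi=b(\vec a+\vec u,\vec v)
\qquad\text{for all }\vec v\in V.
\end{equation}
The eddy current problem has this form. Take
\begin{equation}\label{eq:scaled}
\vec a(\vxi):=\frac{\vec E_0(\vec z+\alpha\vxi)}{\im\omega\mu_0\alpha},\qquad
\vec u(\vxi):=\frac{(\vec E_\alpha-\vec E_0)(\vec z+\alpha\vxi)}
{\im\omega\mu_0\alpha}.
\end{equation}
By the first equation in~\eqref{eq:eddy}, $\curl\vec a=\vec H_0(\vec z+\alpha\vxi)$
and
\[
(\vec H_\alpha-\vec H_0)(\vec z+\alpha\vxi)
=\curl\vec u-\kappa1_B\curl(\vec a+\vec u).
\]
The second equation in~\eqref{eq:eddy} then gives~\eqref{eq:strong}.

\subsection{Energy estimate}

\begin{lemma}\label{l:energy}
For each $\vec a\in V$, problem~\eqref{eq:weak} has a unique solution
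$\vec u_{\vec a}\in V$. The bilinear form
\[
P(\vec a,\vec v):=b(\vec a+\vec u_{\vec a},\vec v)
=\int_{\R^3}\curl\vec u_{\vec a}\cdot\curl\vec v\dif\vxi
\]
depends only on $\vec a|_B$ and $\vec v|_B$, and
$|P(\vec a,\vec v)|\le(2+\mu_r)\|\curl\vec a\|\,\|\curl\vec v\|$.
\end{lemma}

\begin{proof}
For $\vec w\in V$,
\begin{equation}\label{eq:coercive}
\|\curl\vec w\|^2-b(\vec w,\overline{\vec w})
=\int_{\R^3}\tilde\mu_r^{-1}|\curl\vec w|^2\dif\vxi
-\im\nu\int_B|\vec w|^2\dif\vxi .
\end{equation}
After multiplication by $1+\im$ this has coercive real part, so the Lax--Milgram
theorem gives $\vec u_{\vec a}$. The claim about restrictions holds because $b$
is an integral over $B$.

Now take $\vec w=\vec a+\vec u_{\vec a}$ and test~\eqref{eq:weak} with
$\overline{\vec w}$. This shows that~\eqref{eq:coercive} equals
$\int\curl\vec a\cdot\curl\overline{\vec w}$. Real parts give
$\|\curl\vec w\|\le\max(1,\mu_r)\|\curl\vec a\|$, and hence
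$\|\curl\vec u_{\vec a}\|\le(2+\mu_r)\|\curl\vec a\|$.
\end{proof}

\subsection{The Poincar\'e gauge}

Fix $\chi\in C_c^\infty(D)$ equal to $1$ on $B$. For smooth, bounded, divergence
free fields $\vec f,\vec g$ on $D$, define
\[
\U\vec f(\vxi):=\Bigl(\int_0^1t\,\vec f(t\vxi)\dif t\Bigr)\times\vxi,\qquad
\langle\vec f,\vec g\rangle:=P(\chi\U\vec f,\chi\U\vec g).
\]

\begin{lemma}\label{l:gauge}
We have $\curl\U\vec f=\vec f$ and
\begin{equation}\label{eq:bound}
|\langle\vec f,\vec g\rangle|\le C\sup_D|\vec f|\,\sup_D|\vec g| .
\end{equation}
If $\vec a,\vec v$ have finite energy and are smooth in $D$, with curls
$\vec f,\vec g$ there, then $P(\vec a,\vec v)=\langle\vec f,\vec g\rangle$.
\end{lemma}

\begin{proof}
For divergence free $\vec F$ we have
$\curl(\vec F\times\vxi)=2\vec F+(\vxi\cdot\nabla)\vec F$. Therefore
\[
\curl\U\vec f=\int_0^1\frac{\mathrm d}{\mathrm dt}
\bigl(t^2\vec f(t\vxi)\bigr)\dif t=\vec f .
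\]
Thus $\curl(\chi\U\vec f)=\chi\vec f+\nabla\chi\times\U\vec f$ is bounded by
$C\sup_D|\vec f|$, and Lemma~\ref{l:energy} gives~\eqref{eq:bound}.

As $D$ is a ball, $\vec a=\U\vec f+\nabla\phi$ in $D$ for some smooth $\phi$. So
$\vec a$ agrees on $B$ with $\chi\U\vec f+\nabla(\chi\phi)$. By
Lemma~\ref{l:energy} the curl free term $\nabla(\chi\phi)$ contributes nothing
to $P$. The same argument applies to $\vec v$.
\end{proof}

\subsection{Representation by reciprocity}

From now on,
\[
\vec h(\vxi):=\vec H_0(\vec z+\alpha\vxi),\qquad
\vec g(\vxi):=\vec D_x^2G(\vec x,\vec z+\alpha\vxi)\,\vec e_i .
\]
Both fields are divergence free and curl free in $D$.

\begin{lemma}\label{l:recip}
$(\vec H_\alpha-\vec H_0)(\vec x)_i=\alpha^3\langle\vec h,\vec g\rangle$.
\end{lemma}

\begin{proof}
Let $\vec a,\vec u$ be given by~\eqref{eq:scaled} and put
$\vec\eta:=(\vec x-\vec z)/\alpha$, so that $|\vec\eta|\ge2\rho$. Let $\psi$ be a
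smooth function of integral $1$, radial about $\vec\eta$ and supported in
$|\vxi-\vec\eta|<\rho$. Its Newtonian potential $\Phi$ satisfies
$-\Delta\Phi=\psi$ and equals $G(\vec\eta,\cdot)$ outside that ball. The field
$\vec v:=\curl(\Phi\vec e_i)$ has finite energy, and
\[
\curl\vec v=\nabla\partial_i\Phi+\psi\,\vec e_i .
\]
In $D$ this equals $\alpha^3\vec g$, since $\vec D^2G$ is homogeneous of degree
$-3$.

The field $\curl\vec u$ is orthogonal to square integrable gradients. Outside
$\overline B$ it is divergence free and curl free, hence harmonic. By
Lemma~\ref{l:gauge} and the mean value property,
\[
\alpha^3\langle\vec h,\vec g\rangle=P(\vec a,\vec v)
=\int_{\R^3}\psi\,(\curl\vec u)_i\dif\vxi=(\curl\vec u)_i(\vec\eta)
=(\vec H_\alpha-\vec H_0)(\vec x)_i .\qedhere
\]
\end{proof}

\subsection{Asymptotic formula}

The homogeneous Taylor terms of $\vec h$ and $\vec g$ at the origin are
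$\alpha^p\vec h_p$ and $\alpha^m\vec g_m$, where
\begin{equation}\label{eq:terms}
\vec h_p:=\frac1{p!}(\vec D^p\vec H_0)_J\,\Pi_J\,\vec e_j,\qquad
\vec g_m:=\frac{(-1)^m}{m!}(\vec D^{2+m}G)_{[i,K]}\,\Pi_K\,\vec e_k .
\end{equation}
Like $\vec h$ and $\vec g$, they are divergence free and curl free.

\begin{lemma}\label{l:taylor}
We have
\[
(\vec H_\alpha-\vec H_0)(\vec x)_i
=\sum_{m+p<M}\alpha^{3+m+p}\langle\vec h_p,\vec g_m\rangle+\vec R(\vec x)_i ,
\]
with $\vec R$ satisfying~\eqref{eq:RD}.
\end{lemma}

\begin{proof}
Put $\vec r_n:=\vec h-\sum_{p<n}\alpha^p\vec h_p$ and
$\vec s:=\vec g-\sum_{m<M}\alpha^m\vec g_m$. By Lemma~\ref{l:recip} and
bilinearity,
\begin{equation}\label{eq:remainder}
\vec R(\vec x)_i=\alpha^3\Bigl(\langle\vec r_0,\vec s\rangle
+\sum_{m<M}\alpha^m\langle\vec r_{M-m},\vec g_m\rangle\Bigr).
\end{equation}
The point $\vec x$ is at distance at least $\delta/2$ from $D_\alpha$. So, on
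$D$, Taylor's theorem gives $|\vec g_m|\le C$, $|\vec s|\le C\alpha^M$ and
$|\vec r_n|\le C\alpha^n\|\vec H_0\|_{W^{M,\infty}(D_\alpha)}$ for $0\le n\le M$.
Now apply~\eqref{eq:bound} to each term of~\eqref{eq:remainder}.
\end{proof}

\begin{lemma}\label{l:norm}
The remainder satisfies~\eqref{eq:RB}, with $C$ as in Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
For any $B$, it suffices to bound $\sup_{D_\alpha}|F|/\sup_{B_\alpha}|F|$, where
$F$ is the analytic function that lists the derivatives of $\vec H_0$ of orders
$0,\dots,M$. If $F$ vanishes near $\vec z$, then $\vec R=\vec0$. Otherwise
$F(\vec z+\alpha\vxi)=\alpha^dF_d(\vxi)+O(\alpha^{d+1})$ on $D$ for some nonzero
homogeneous polynomial $F_d$. Neither $F$ nor $F_d$ vanishes on an open set.
Hence the quotient is continuous for $0<\alpha\le\delta/(2\rho)$ and has a finite
limit as $\alpha\to0$, so it is bounded.

If $\beta_1(B)=0$, we use the following standard
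decomposition~\cite[Chapter I, Theorems 2.9 and 3.4]{GR}. A field
$\vec a\in L^2(B)^3$ with $\curl\vec a\in L^2(B)^3$ can be written as
$\vec\Psi+\nabla\phi$, with $\phi\in H^1(B)$ and
$\|\vec\Psi\|_{H^1(B)}\le C\|\curl\vec a\|_{L^2(B)}$. Apply this to $\U\vec f$ and
extend $\vec\Psi$ and $\phi$ boundedly to $H^1(\R^3)$. Lemma~\ref{l:energy} then
gives~\eqref{eq:bound} with $\sup_B|\vec f|$ in place of $\sup_D|\vec f|$.

Points of $B$ are joined to the origin by paths in $B$ of uniformly bounded
length, and the derivatives of $\vec r_n$ of order less than $n$ vanish at the
origin. Integrating $n$ times along these paths gives
$\sup_B|\vec r_n|\le C\alpha^n\|\vec H_0\|_{W^{M,\infty}(B_\alpha)}$.
Now~\eqref{eq:RB} follows from~\eqref{eq:remainder}.
\end{proof}

\section{Tensor representation}\label{s:tensor}

\begin{lemma}\label{l:identify}
With $c_m=m!\,(m+2)$,
\[
\alpha^{3+m+p}\langle\vec h_p,\vec g_m\rangle
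=(\vec D^{2+m}G)_{[i,K]}\,\mathfrak M_{KJ}\,(\vec D^p\vec H_0)_J .
\]
\end{lemma}

\begin{proof}
By homogeneity, $\U\vec h_p=\vec h_p\times\vxi/(p+2)$ and
$\U\vec g_m=\vec g_m\times\vxi/(m+2)$. Put
\[
\vec\theta:=\frac{(\vec D^p\vec H_0)_J}{p!\,(p+2)}\,\vec\theta_J .
\]
By~\eqref{eq:theta}, the field
$\tilde\mu_r^{-1}\curl\vec\theta-\kappa1_B\vec h_p$ has no tangential jump across
$\Gamma$. Since $\curl\vec h_p=\vec0$, its curl is
$\im\nu1_B(\U\vec h_p+\vec\theta)$. This is~\eqref{eq:strong} with
$\vec a=\chi\U\vec h_p$ and $\vec u=\vec\theta$. Therefore
\begin{align*}
\langle\vec h_p,\vec g_m\rangle&=b(\U\vec h_p+\vec\theta,\U\vec g_m)\\
&=\frac{\im\nu}{m+2}\int_B\vec g_m\cdot
\bigl(\vxi\times(\U\vec h_p+\vec\theta)\bigr)\dif\vxi
+\kappa\int_B\vec g_m\cdot(\vec h_p+\curl\vec\theta)\dif\vxi .
\end{align*}
Insert~\eqref{eq:terms} and multiply by $\alpha^{3+m+p}$. The first term gives
the contribution of $-\mathfrak C_{KJ}$ and the second that of
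$\mathfrak N_{KJ}$.
\end{proof}

\begin{lemma}\label{l:tensor}
For an orthogonal matrix $Q$, write
$Q_{JJ'}:=Q_{jj'}Q_{j_1j_1'}\cdots Q_{j_pj_p'}$. Then
$\mathfrak M_{KJ}[QB]=Q_{KK'}Q_{JJ'}\mathfrak M_{K'J'}[B]$.
\end{lemma}

\begin{proof}
Since $Q\vec v\times Q\vec w=(\det Q)\,Q(\vec v\times\vec w)$, the field
$(\det Q)\,Q_{JJ'}\,Q\vec\theta_{J'}(Q^T\vxi)$ solves~\eqref{eq:theta} for $QB$.
Two solutions differ by a solution of~\eqref{eq:weak} with $\vec a=\vec0$, so
they agree in the object. Substitute in~\eqref{eq:C} and~\eqref{eq:N} and change
variables. The cross product in~\eqref{eq:C} and the curl in~\eqref{eq:N} each
cancel the factor $\det Q$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Two counterexamples}\label{s:counter}

In this section $\vec z=\vec0$, $\mu_r=1$ and $\nu>0$ is fixed. For real
$\vec a\in V$ and $\vec w=\vec a+\vec u_{\vec a}$, equation~\eqref{eq:weak} gives
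\[
P(\vec a,\vec a)=b(\vec w,\overline{\vec w})-b(\vec w,\overline{\vec u_{\vec a}})
=\im\nu\int_B|\vec w|^2\dif\vxi-\|\curl\vec u_{\vec a}\|^2 .
\]
Consequently,
\begin{equation}\label{eq:definite}
P(\vec a,\vec a)=0\quad\Longrightarrow\quad
\curl\vec u_{\vec a}=\vec0\ \text{ in }\R^3
\ \text{ and }\ \vec u_{\vec a}=-\vec a\ \text{ in }B.
\end{equation}
To construct sources, let $q$ be a harmonic polynomial and let
$\zeta\in C_c^\infty(\R^3)$ equal $1$ within distance $\delta$ of the origin. Then
$\vec E_0=\im\omega\mu_0\,\vec e_3\times\nabla(\zeta q)$ is the background field
of an admissible source $\vec J_0=\curl\vec H_0$, and
$\vec H_0=-\nabla\partial_3q$ near the origin.

\begin{proposition}\label{p:sphere}
Let $B$ be the unit ball with centre $\vec c=\vec e_3/2$, let $\vec H_0=\vec e_3$
near the origin and let $\vec x=t\vec e_3$, $t\ge\delta$. With the published
weights $c_m=2(m+1)!$ and any $M\ge2$, the remainder in~\eqref{eq:main} satisfies
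$\vec R(\vec x)_3=\lambda\alpha^4+O(\alpha^5)$ with $\lambda\ne0$. In particular,
it is not $O(\alpha^{3+M})$.
\end{proposition}

\begin{proof}
The field $\vec H_0$ comes from $q(\vec y)=(y_1^2+y_2^2-2y_3^2)/4$. Take $i=3$.
Only $p=0$ contributes, and $\mathfrak N=0$. The published weights multiply the
$m$th term by $(m+2)/(2m+2)$, which is $1$ for $m=0$ and $3/4$ for $m=1$. By
Theorem~\ref{t:main} and Lemma~\ref{l:identify}, the stated form of $\vec R$
holds with $\lambda=\frac14\langle\vec e_3,\vec g_1\rangle$.

The field $\vec g_1$ is linear, so
$\vec g_1(\vxi)=\vec g_1(\vec c)+\vec g_1(\vxi-\vec c)$, and
\[
\vec g_1(\vec c)=-\tfrac12\nabla_x\partial_{x_3}^2G(\vec x,\vec0)
=\frac{3}{4\pi t^4}\,\vec e_3 .
\]
The map $\vec v(\vxi)\mapsto-\vec v(2\vec c-\vxi)$ preserves both sides
of~\eqref{eq:weak}, hence $P$. It replaces $\curl\vec v$ by
$(\curl\vec v)(2\vec c-\vxi)$, an operation that fixes $\vec e_3$ and changes the
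sign of $\vec g_1(\vxi-\vec c)$. By Lemma~\ref{l:gauge},
$\langle\vec e_3,\vec g_1(\cdot-\vec c)\rangle=0$, and so
\[
\lambda=\frac{3}{16\pi t^4}\langle\vec e_3,\vec e_3\rangle .
\]
If this vanished, then~\eqref{eq:definite} with $\vec a=\chi\U\vec e_3$ would give
$\vec e_3=-\curl\vec u_{\vec a}=\vec0$ in $B$, which is absurd.
\end{proof}

\begin{remark}
The factor enters~\cite{LL18} at the last reduction of rank (Lemma 6.4 there),
where the moments
$T_{r\ell k_1\dots k_m}=\int_Bw_r\,\xi_\ell\,\xi_{k_1}\cdots\xi_{k_m}\dif\vxi$ of
the scaled eddy current $\vec w$ are replaced by their skew part in $r,\ell$.
Testing~\eqref{eq:weak} with gradients shows that the full symmetrisation of $T$
vanishes. Hence, against an array symmetric in $\ell,k_1,\dots,k_m$, the skew
part contributes only $(m+2)/(2m+2)$ times what $T$ does.
\end{remark}

\begin{proposition}\label{p:torus}
Let $B$ be a solid torus of revolution and fix $\alpha$ and $M$. There are an
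admissible point $\vec x$ and a sequence of admissible sources for which
$\vec H_0\to\vec0$ uniformly on $B_\alpha$, with all derivatives, but
$\vec R(\vec x)\not\to\vec0$.
\end{proposition}

\begin{proof}
Use cylindrical coordinates $(r,\varphi,\xi_3)$ about the axis of $B$, taken
parallel to $\vec e_3$. Let $B'\supset\overline B$ be a slightly thicker open
torus whose closure misses the axis. By Walsh's theorem~\cite[Section 2.6]{AG}, a
function harmonic near a compact set with connected complement is a uniform
limit on that set of harmonic polynomials. So there are real harmonic polynomials
$q_n\to\log r$ on $\overline{B'}$, and all derivatives converge locally uniformly
in $B'$.

Choose sources for which the field $\vec a$ in~\eqref{eq:scaled} equals
$\vec e_3\times\nabla q_n$ on $D$. Its limit in $B'$ is $\vec e_\varphi/r$, which
is curl free. Thus $\vec H_0\to\vec0$ on $B_\alpha$ with all derivatives, and the
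sum in~\eqref{eq:main} tends to zero. Let $\vec a_*\in C_c^\infty(B')^3$ be real
and equal to $\vec e_\varphi/r$ on $B$, and put $\vec u_*:=\vec u_{\vec a_*}$. The
solution of~\eqref{eq:weak} depends continuously on $\vec a|_B$ and its curl in
$L^2(B)$. With the mean value property, this gives
$\vec R(\vec x)\to(\curl\vec u_*)(\vec x/\alpha)$.

Suppose that this limit is zero for all $|\vec x|\ge\delta$. By analyticity,
$\curl\vec u_*=\vec0$ outside $\overline B$. Since $\curl\vec a_*=\vec0$ in $B$, we
get $P(\vec a_*,\vec a_*)=0$, and~\eqref{eq:definite} applies. Take a nonzero
$\phi(r,\xi_3)\ge0$ in $C_c^\infty(B)$ and put
$\vec\Psi:=\vec e_3\int_r^\infty\phi(r',\xi_3)\dif r'$. Then $\vec\Psi$ is smooth
and compactly supported, $\curl\vec\Psi=\phi\,\vec e_\varphi$, and
\[
0=\int_{\R^3}\curl\vec u_*\cdot\vec\Psi\dif\vxi
=\int_B\vec u_*\cdot\phi\,\vec e_\varphi\dif\vxi=-\int_B\frac\phi r\dif\vxi<0,
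\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} H.~Ammari, A.~Buffa and J.-C.~N\'ed\'elec.
A justification of eddy currents model for the Maxwell equations.
{\em SIAM J. Appl. Math.}, 60:1805--1823, 2000.

\bibitem{ACCGV} H.~Ammari, J.~Chen, Z.~Chen, J.~Garnier and D.~Volkov.
Target detection and characterization from electromagnetic induction data.
{\em J. Math. Pures Appl.}, 101:54--75, 2014.

\bibitem{AK} H.~Ammari and H.~Kang.
{\em Polarization and Moment Tensors}. Springer, 2007.

\bibitem{AG} D.~H.~Armitage and S.~J.~Gardiner.
{\em Classical Potential Theory}. Springer, 2001.

\bibitem{AM} B.~A.~Auld and J.~C.~Moulder.
Review of advances in quantitative eddy current nondestructive evaluation.
{\em J. Nondestruct. Eval.}, 18:3--36, 1999.

\bibitem{GR} V.~Girault and P.-A.~Raviart.
{\em Finite Element Methods for Navier--Stokes Equations}. Springer, 1986.

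\bibitem{Jackson} J.~D.~Jackson.
From Lorenz to Coulomb and other explicit gauge transformations.
{\em Am. J. Phys.}, 70:917--928, 2002.

\bibitem{LL15} P.~D.~Ledger and W.~R.~B.~Lionheart.
Characterising the shape and material properties of hidden targets from magnetic
induction data. {\em IMA J. Appl. Math.}, 80:1776--1798, 2015.

\bibitem{LL16} P.~D.~Ledger and W.~R.~B.~Lionheart.
Understanding the magnetic polarizability tensor.
{\em IEEE Trans. Magn.}, 52:6201216, 2016.

\bibitem{LL18} P.~D.~Ledger and W.~R.~B.~Lionheart.
Generalised magnetic polarizability tensors.
{\em Math. Methods Appl. Sci.}, 2018. doi:10.1002/mma.4809; arXiv:1705.00580.

\bibitem{LL23} P.~D.~Ledger and W.~R.~B.~Lionheart.
Properties of generalized magnetic polarizability tensors.
{\em Math. Methods Appl. Sci.}, 2023. doi:10.1002/mma.8856; arXiv:2207.03791.

\bibitem{RdL} R.~E.~Raab and O.~L.~de~Lange.
{\em Multipole Theory in Electromagnetism}. Oxford University Press, 2005.

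\bibitem{WJFP} F.~Williams, D.~Jayalath, C.~Fookes and A.~Pandey.
A diffusive T-matrix unifying the electric and magnetic polarizability tensors in
conducting layered media. arXiv:2611.15090, 2026.

\end{thebibliography}
\end{document}
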